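\documentclass[10pt, reqno]{article}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\AAA}{\mathscr{A}}
\newcommand{\BBB}{\mathscr{B}}
\newcommand{\HHH}{\mathscr{H}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\im}{\mathrm{im}}

\title{Specializing homomorphisms of abelian schemes\\ without the Tate conjecture}
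\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be abelian varieties over the function field of a smooth variety $S$ over a finitely generated field. Gajda and Petersen showed that isogenies and other types of homomorphisms $A\to B$ can be detected on the subvarieties of $S$ of a fixed dimension. We give a short proof, the same in all characteristics, which does not use the theorems of Tate, Zarhin and Faltings. They are replaced by Nakayama's lemma and the Serre--Tate lifting criterion.
\end{abstract}

\section{Introduction}

Let $k$ be a finitely generated field and $S$ a smooth $k$-variety. Consider two abelian schemes $\AAA$ and $\BBB$ over $S$, with generic fibres $A$ and $B$. For an integral subscheme $T$ of $S$ write $A_T$ and $B_T$ for the fibres over the generic point of $T$. The purpose of this paper is a simpler proof of the following local to global principle, which is the main theorem of Gajda and Petersen \cite[Thm.~A]{GP}.

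\begin{intthm}[Thm.~\ref{main}]\label{thmA}
Let $U\subset S$ be open and dense and let $0\le m\le\dim(S)$, where $m\ge 1$ if $k$ is finite. Let $(P)$ be one of the following properties of a homomorphism: to be an isogeny, to be surjective, to be non-zero, to have a kernel of given dimension $\kappa$.
\begin{enumerate}
\item[(a)] A $k(S)$-homomorphism $A\to B$ with property $(P)$ exists if and only if a $k(T)$-homomorphism $A_T\to B_T$ with property $(P)$ exists for each smooth connected subscheme $T\subset U$ of dimension $m$.
\item[(b)] The same holds for homomorphisms over the separable closures of $k(S)$ and $k(T)$.
\end{enumerate}
\end{intthm}

As in \cite{GP}, the point is to find a single $T$ along which no new homomorphisms appear.

\begin{intthm}[Prop.~\ref{genericT} and Lemma~\ref{spec}]\label{thmB}
In the situation of Theorem~\ref{thmA} there is a smooth connected subscheme $T\subset U$ of dimension $m$ for which both specialization maps
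$$\Hom_{k(S)}(A,B)\to\Hom_{k(T)}(A_T,B_T),\qquad \Hom_{\ol{k(S)}}(A,B)\to\Hom_{\ol{k(T)}}(A_T,B_T)$$
are bijective.
\end{intthm}

Statements of this kind are well known, but the proofs we know all rest on a deep theorem. The shortest goes back to Serre \cite{Ser} and Noot \cite[Cor.~1.5]{Noot}, and its method is that of \cite{GP}. A Frattini argument produces a point with full $\ell$-adic monodromy, and the Tate conjecture over finitely generated fields turns Galois invariants into homomorphisms. (Over number fields, Xie and Yang \cite{XY} have recently derived the latter from Tate's theorem and Yuan's equidistribution theorem.) In characteristic zero there are also proofs by transcendence theory (Masser \cite{Mas}), by Hodge theory (Andr\'e \cite{And}) and by convergent isocrystals (Maulik and Poonen \cite{MP}). The last two treat N\'eron--Severi groups of arbitrary smooth proper families. Their analogues in positive characteristic, due to Ambrosi \cite{Amb} and Christensen \cite{Chr}, depend on Morrow's crystalline Lefschetz $(1,1)$ theorem.

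Our proof never has to recognize a cohomology class as algebraic. We choose $T$ so that its closure in an integral model of $S$ has a very singular branch, and we apply the following local result.

\begin{intthm}[Thm.~\ref{local}]\label{thmC}
Let $W$ be a complete discrete valuation ring with algebraically closed residue field of characteristic $p>0$. Let $\AAA,\BBB$ be abelian schemes over $R=W[[x_1,\dots,x_d]]$ and let $\mm$ be the maximal ideal of $R$. There is an $n$ such that, for every prime ideal $\pp\subset\mm^n$, each homomorphism between the geometric fibres at $\pp$ extends uniquely to $R$.
\end{intthm}

The proof of Theorem~\ref{thmC} takes about a page. Theorem~\ref{thmB} then follows from Eisenstein's criterion and Hilbert's irreducibility theorem for finite covers. The only other inputs are the foundational facts recalled in Section~2.

The closest earlier works are \cite{MP} and \cite{Chr}. The idea of working in a residue disc and using the compactness of $\Zz_p$ is due to Maulik and Poonen. Christensen saw that in equal characteristic one also needs uniform control of divisibility by $p$; our Lemma~\ref{divis} is an elementary substitute for \cite[Thm.~1.0.4]{Chr}. Its proof was suggested by the finiteness results for truncated $p$-divisible groups in \cite[Prop.~1.6]{Oort} and \cite[Sections~2 and~7]{LNV}, which we do not need. The use of Nakayama's lemma is a counterpart of Serre's Frattini argument, and the reduction to $m=0$ is taken from \cite{GP}. We do not know an earlier source for Theorem~\ref{thmC}.

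We prove Theorem~\ref{thmA} in the general form \cite[Thm.~4.5]{GP}, which includes arithmetic schemes. The principles for simplicity and for quadratic isogeny twists \cite[Cor.~B, Thm.~C]{GP} follow at once (Corollary~\ref{twists}). The results of \cite[Section~5]{GP}, which treat finite $k$ and $m=0$ under extra hypotheses, are not considered here.

\medskip\noindent
{\bf Structure of the paper.} Section~2 states the standard facts that we use. Section~3 contains the proof of Theorem~\ref{thmC}. In Section~4 we construct $T$ and deduce Theorems~\ref{thmA} and~\ref{thmB}.

\section{Preliminaries}

\subsection*{Notation}
We write $\ol K$ for a separable closure of a field $K$ and $k(s)$ for the residue field of a point $s$. A $K$-variety is an integral separated $K$-scheme of finite type. If $G,H$ are abelian schemes or $p$-divisible groups over $S$, and $X$ is a scheme or a ring over $S$, then $\Hom_X(G,H)$ is the group of homomorphisms $G_X\to H_X$.

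\subsection*{The scheme of homomorphisms}
{\em In this subsection $S$ is a connected normal noetherian scheme with function field $F$, and $\AAA,\BBB$ are abelian schemes over $S$.}

\begin{lemm}\label{homscheme}
The functor $X\mapsto\Hom_X(\AAA,\BBB)$ is represented by a disjoint union $\HHH$ of finite unramified $S$-schemes.
\end{lemm}

\begin{proof}
We recall the standard argument. The schemes $\AAA,\BBB$ are projective over $S$ \cite[I.1.10(a)]{FC}. Passing to graphs represents the functor by a subscheme of the Hilbert scheme of $\AAA\times_S\BBB$. The part with a given Hilbert polynomial is quasi-projective over $S$. It is unramified by rigidity \cite[Cor.~6.2]{MFK}. It is proper because an abelian scheme over a discrete valuation ring is the N\'eron model of its generic fibre \cite[1.2/8]{BLR}. Hence it is finite.
\end{proof}

In particular, the group of homomorphisms over a separably closed field does not change when that field is enlarged.

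The group $\Hom_{\ol F}(\AAA,\BBB)$ is finitely generated \cite[\S19]{Mum}. The reduced closure in $\HHH$ of a generator is integral, finite, unramified and dominant over the normal scheme $S$, hence \'etale over $S$ \cite[I.9.11]{SGA1}. {\em We fix a connected finite \'etale Galois cover $S'\to S$, with group $\Gamma$ and function field inside $\ol F$, which splits these finitely many covers.} Then
\begin{equation}\label{cover}
\Hom_{S'}(\AAA,\BBB)=\Hom_{\ol F}(\AAA,\BBB),\qquad \Hom_S(\AAA,\BBB)=\Hom_F(\AAA,\BBB),
\end{equation}
where the second equality follows from the first by taking $\Gamma$-invariants. For $s\in S$ and $s'\in S'$ above $s$, restriction to the fibres therefore defines specialization maps
$$r_s:\Hom_F(\AAA,\BBB)\to\Hom_{k(s)}(\AAA,\BBB),\qquad \ol r_s:\Hom_{\ol F}(\AAA,\BBB)\to\Hom_{\ol{k(s)}}(\AAA,\BBB).$$
Here we take $\ol{k(s)}=\ol{k(s')}$.

\begin{defi}
The point $s$ is {\bf Hom-generic} if $s'$ is the only point of $S'$ above $s$ and $\ol r_s$ is bijective.
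\end{defi}

This property is unaffected if we replace $S$ by an open subscheme or a localization containing $s$, and restrict $S'$ accordingly.

\begin{lemm}\label{spec}
\begin{enumerate}
\item[(a)] The maps $r_s$ and $\ol r_s$ preserve the dimensions of kernels and images.
\item[(b)] If $s$ is Hom-generic, then $\Gal(k(s')/k(s))=\Gamma$ and $r_s$ is bijective.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Let $f\in\Hom_{S'}(\AAA,\BBB)$ and let $\ell$ be a prime invertible in $k(s)$. On the connected scheme $S'[1/\ell]$ the rational Tate modules are lisse sheaves, so $V_\ell(f)$ has constant rank. By Poincar\'e reducibility, the rank at a point is twice the dimension of the image of $f$ at that point. This dimension also determines that of the kernel.

(b) The decomposition group of $s'$ is all of $\Gamma$. The map $\Hom_{S'}(\AAA,\BBB)\to\Hom_{k(s')}(\AAA,\BBB)$ is bijective and $\Gamma$-equivariant. Take invariants.
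\end{proof}

\subsection*{$p$-divisible groups}
We use the following classical facts.

\begin{thm}\label{pdiv}
\begin{enumerate}
\item[(a)] The homomorphisms between two $p$-divisible groups over an algebraically closed field form a finitely generated $\Zz_p$-module.
\item[(b)] Let $C$ be an artinian local ring with residue field $C_0$ of characteristic $p$. A homomorphism of $p$-divisible groups over $C$ is determined by its reduction to $C_0$.
\item[(c)] (Serre--Tate) Let $\AAA,\BBB$ be abelian schemes over such a ring $C$. A homomorphism $f_0:\AAA_{C_0}\to\BBB_{C_0}$ lifts to $C$ if the induced homomorphism $f_0[p^\infty]$ of $p$-divisible groups lifts to $C$.
\end{enumerate}
\end{thm}

Part (a) is read off from Tate modules in characteristic $\ne p$ and from Dieudonn\'e modules in characteristic $p$ \cite[Ch.~III, IV]{Dem}. For Drinfeld's short proof of (b) and (c) see \cite[Lemma~1.1.3 and Thm.~1.2.1]{Katz}.

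\section{Abelian schemes over power series rings}

{\em In this section $W$ is a complete discrete valuation ring, of any characteristic, with algebraically closed residue field of characteristic $p>0$. We put $R=W[[x_1,\dots,x_d]]$ and denote its maximal ideal by $\mm$. We fix abelian schemes $\AAA,\BBB$ over $R$ and put $G=\AAA[p^\infty]$ and $H=\BBB[p^\infty]$.}
\medskip

For an ideal $I\subset\mm$ let
$$M(I):=\Hom_{R/I}(G,H).$$
The ring $R/I$ is complete and the group schemes $G[p^c]$, $H[p^c]$ are finite and free, so $M(I)=\varprojlim_j M(I+\mm^j)$. By Theorem~\ref{pdiv}(a),(b) we may thus regard every $M(I)$ as a submodule of the finitely generated $\Zz_p$-module $M(\mm)$. Then $I\subset I'$ implies $M(I)\subset M(I')$, and
\begin{equation}\label{intersection}
M(0)=\bigcap_{j\ge1}M(\mm^j).
\end{equation}

\begin{lemm}\label{divis}
There is an $N\ge1$ such that, for every prime ideal $\pp\subset\mm^N$,
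$$M(\pp)\cap pM(\mm^N)=pM(\pp).$$
\end{lemm}

\begin{proof}
A homomorphism $G[p^c]\to H[p^c]$ is given by the matrix of a map of Hopf algebras. Such homomorphisms are therefore represented by a finitely generated $R$-algebra $E_c$, and homomorphisms $G\to H$ are represented by $E=\varinjlim E_c$. Let $J\subset E_1$ be the ideal of the zero homomorphism, so that $E_1=R\oplus J$. We claim that there is an element
\begin{equation}\label{phi}
\varphi\in\delta+J,\quad 0\ne\delta\in R,\quad\text{such that $\varphi J$ maps into the nilradical of $E$.}
\end{equation}

Let $\Omega$ be an algebraic closure of $\Frac(R)$. By Theorem~\ref{pdiv}(a) the group $\Hom_\Omega(G,H)/p$ is finite. So the $\Omega$-points of $E$ restrict to a finite set of $\Omega$-points of $E_1$. Let $h_1,\dots,h_r:E_1\to\Omega$ be those which do not correspond to the zero homomorphism. For each $i$ choose $u_i\in J$ with $h_i(u_i)\ne0$, and a polynomial $q_i\in R[X]$ with $q_i(0)\ne 0$ which has $h_i(u_i)$ as a root. Put $\varphi=\prod q_i(u_i)$ and $\delta=\prod q_i(0)$. Then $\varphi J$ vanishes at every $\Omega$-point of $E$.

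The Nullstellensatz holds for $E\otimes_R\Omega$, because this algebra has countable dimension and $\Omega$ is uncountable. Hence the elements of $\varphi J$ are nilpotent in $E\otimes_R\Omega$, and so in its subring $E\otimes_R\Frac(R)$. As $J$ is finitely generated, multiplying $\varphi$ and $\delta$ by a suitable non-zero element of $R$ gives \eqref{phi}.

Choose $N\ge1$ with $\delta\notin\mm^N$. Let $\pp\subset\mm^N$ be prime and let $g\in M(\pp)\cap pM(\mm^N)$. View $g$ as an $R$-algebra map $E\to R/\pp$. Modulo $\mm^N$ the homomorphism $g$ kills $G[p]$, which means that $g(J)\subset\mm^N/\pp$. Thus $g(\varphi)\equiv\delta\not\equiv0$ modulo $\mm^N/\pp$. Since $R/\pp$ is a domain, \eqref{phi} forces $g(J)=0$. So $g$ kills $G[p]$ over $R/\pp$, that is, $g\in pM(\pp)$. The opposite inclusion is clear.
\end{proof}

\begin{thm}\label{local}
There is an $n\ge 1$ such that, for every prime ideal $\pp\subset\mm^n$ and every field $\Omega\supset R/\pp$, the map $\Hom_R(\AAA,\BBB)\to\Hom_\Omega(\AAA,\BBB)$ is bijective.
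\end{thm}

\begin{proof}
Take $N$ from Lemma~\ref{divis}. The subgroup $M(0)+pM(\mm^N)$ is open in $M(\mm^N)$, and by \eqref{intersection} the compact groups $M(\mm^j)$ decrease to $M(0)$. Hence there is an $n\ge N$ with
$$M(\mm^n)\subset M(0)+pM(\mm^N).$$
Let $\pp\subset\mm^n$ be prime. Then $M(0)\subset M(\pp)\subset M(\mm^n)$, and therefore
$$M(\pp)=M(0)+\bigl(M(\pp)\cap pM(\mm^N)\bigr)=M(0)+pM(\pp).$$
Nakayama's lemma gives $M(\pp)=M(0)$.

A finite unramified $R$-algebra is a product of quotients of $R$, since $R$ is complete with algebraically closed residue field. Thus the scheme of Lemma~\ref{homscheme} has the form $\HHH=\coprod_\lambda\Spec(R/I_\lambda)$ with ideals $I_\lambda\subset\mm$. Its $R$-points correspond to the $\lambda$ with $I_\lambda=0$, and its $\Omega$-points to the $\lambda$ with $I_\lambda\subset\pp$.

Suppose that $I_\lambda\subset\pp$, and let $f_0$ be the homomorphism over $R/\mm$ given by the closed point of $\Spec(R/I_\lambda)$. It lifts to $R/\pp$, so $f_0[p^\infty]\in M(\pp)=M(0)$. By Theorem~\ref{pdiv}(c), $f_0$ lifts to $R/\mm^j$ for every $j$. These lifts lie in the same component of $\HHH$ as $f_0$. Hence $I_\lambda\subset\bigcap_j\mm^j=0$.
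\end{proof}

\section{Hilbertianity}

{\em In this section $K$ is a finitely generated field.}
\medskip

We use Hilbert's irreducibility theorem in the following form \cite[Section~12.1 and Thm.~13.4.2]{FJ}. Suppose that $K$ is infinite, and consider finitely many generically \'etale morphisms from $K$-varieties to $\Aa^d_K$. Then there is a point of $K^d$ over which the fibre of each of them is the spectrum of a finite separable field extension of $K$.

\begin{lemm}\label{hilbert}
Let $K$ be infinite, $O$ a valuation ring of $K$, and $t:Y\to\Aa^d_K$ a generically \'etale morphism of $K$-varieties. There is an $a\in O^d$ such that $t^{-1}(a)$ is the spectrum of a finite separable field extension of $K$.
\end{lemm}

\begin{proof}
Apply Hilbert's theorem to the $2^d$ maps $(t_1^{\pm1},\dots,t_d^{\pm1})$ on the open set where $t_1\cdots t_d\neq0$. This gives $b\in(K^\times)^d$ such that the fibre of $t$ over each of the points $(b_1^{\pm1},\dots,b_d^{\pm1})$ is as required. One of these points lies in $O^d$.
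\end{proof}

\begin{prop}\label{point}
Let $K$ be infinite and let $\AAA,\BBB$ be abelian schemes over a smooth $K$-variety $S$. Then $S$ has a Hom-generic closed point $s$ with $k(s)/K$ separable.
\end{prop}

\begin{proof}
{\bf Step 1: a residue disc.} After shrinking $S$ we have an \'etale morphism $x=(x_1,\dots,x_d):S\to\Aa^d_K$. Its image is open and $K$ is infinite, so after a translation the image contains $0$. Choose a finitely generated normal subring $O_0\subset K$, with fraction field $K$, such that
\begin{itemize}
\item the composite $S'\to S\to\Aa^d_K$ extends to an \'etale morphism $\SSS\to\Aa^d_{O_0}$ whose image contains the zero section, and
\item $\AAA_{S'}$ and $\BBB_{S'}$ extend to abelian schemes over $\SSS$.
\end{itemize}
As $K$ is infinite, $O_0$ is not a field. So it has a prime of height one with residue characteristic $p>0$; in characteristic zero, take a prime minimal over a non-invertible prime number. Let $O$ be the corresponding discrete valuation ring and $\pi$ a uniformizer. Embed $O$ in a complete discrete valuation ring $W$ with uniformizer $\pi$ and algebraically closed residue field \cite[Thm.~29.1]{Mat}.

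Put $R=W[[x_1,\dots,x_d]]$. By Hensel's lemma, $\Spec(R)\to\Aa^d_{O_0}$ lifts to a morphism $\iota:\Spec(R)\to\SSS$. Pull back the two abelian schemes along $\iota$, and let $n$ be as in Theorem~\ref{local}.

\medskip
{\bf Step 2: the point.} Choose distinct prime numbers $n_1,\dots,n_d>\max(n,p)$. The functions
$$t_i=\frac{x_i^{n_i}-\pi^{n_i+1}}{\pi^{n_i+2}}$$
define a generically \'etale morphism $t:S\to\Aa^d_K$. By Lemma~\ref{hilbert} there is an $a\in O^d$ whose fibre in $S'$ is a single closed point $s'$, separable over $K$. Its image $s\in S$ is closed and separable over $K$, and $s'$ is the only point above $s$. It remains to see that $\ol r_s$ is bijective.

\medskip
{\bf Step 3: the singular branch.} The equations $t_i=a_i$ are equivalent to the vanishing of
$$P_i=x_i^{n_i}-\pi^{n_i+1}(1+\pi a_i).$$
The ideal $\pp=(P_1,\dots,P_d)$ of $R$ lies in $\mm^n$. The ring $W[x_1,\dots,x_d]/(P_1,\dots,P_d)$ is finite and free over $W$, and in it each $x_i$ is nilpotent modulo $\pi$. So it equals $R/\pp$. Each $P_i$ is irreducible over $\Frac(W)$, by Eisenstein's criterion in the variable $x_i/\pi$. Thus $(R/\pp)[1/\pi]$ is a tensor product of field extensions of pairwise coprime degrees, hence a field. It follows that $\pp$ is prime and $\pi\notin\pp$.

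Let $\Omega$ and $\Omega_0$ be separable closures of $\Frac(R/\pp)$ and $\Frac(R)$. The morphism $\iota$ maps $\Spec(R[1/\pi])$ to $S'$. The resulting $\Omega$-point satisfies $t=a$, so it lies over $s'$. The resulting $\Omega_0$-point lies over the generic point of $S'$, because $x_1,\dots,x_d\in\Omega_0$ are algebraically independent over $K$.

Both $\Hom_{S'}(\AAA,\BBB)$ and $\Hom_R(\AAA,\BBB)$ map bijectively to $\Hom_{\Omega_0}(\AAA,\BBB)$, the first by \eqref{cover} and the second by Theorem~\ref{local} for the zero ideal. Both maps factor through the subgroup $\Hom_{R[1/\pi]}(\AAA,\BBB)$. Hence
$$\Hom_{S'}(\AAA,\BBB)=\Hom_{R[1/\pi]}(\AAA,\BBB)=\Hom_R(\AAA,\BBB).$$
By Theorem~\ref{local} for $\pp$, this group maps bijectively to $\Hom_\Omega(\AAA,\BBB)=\Hom_{\ol{k(s')}}(\AAA,\BBB)$. So $\ol r_s$ is bijective.
\end{proof}

{\em For the remainder of the paper let $Z$ be a connected regular noetherian scheme with function field $K$. Let $S$ be a connected smooth $Z$-scheme of finite type and relative dimension $d$, with function field $F$. Let $\AAA,\BBB$ be abelian schemes over $S$ with generic fibres $A,B$. Fix a dense open $U\subset S$ and an integer $0\le m\le d$, with $m\ge1$ if $K$ is finite. Write $\Sm_m(U/Z)$ for the set of connected subschemes of $U$ which are smooth of relative dimension $m$ over $Z$. Each such $T$ is integral, and $F_T$ denotes its function field.}
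\medskip

Finite fields are not Hilbertian, so this covers the setting of \cite[Thm.~4.5]{GP}.

\begin{prop}\label{genericT}
There is a $T\in\Sm_m(U/Z)$ whose generic point is Hom-generic.
\end{prop}

\begin{proof}
Choose a non-empty affine open $V\subset U_K$ with an \'etale morphism to $\Aa^d_K$. Let $X$ be the generic fibre of the map $V\to\Aa^m_K$ given by the first $m$ coordinates. Then $X$ is a localization of $V$, and it is a smooth variety over the infinite finitely generated field $K(x_1,\dots,x_m)$. Proposition~\ref{point}, applied to $X$ and the cover $X\times_SS'$, yields a Hom-generic point $s\in U_K$ with $k(s)$ finite and separable over $K(x_1,\dots,x_m)$. The reduced closure of $s$ in $U$ is therefore smooth over $Z$ at $s$, of relative dimension $m$. Let $T$ be its smooth locus over $Z$.
\end{proof}

\begin{thm}\label{main}
Let $\Delta_1,\Delta_2\subset\Nn=\{0,1,2,\dots\}$. Say that a homomorphism $f$ has type $\Delta$ if $\dim(\ker f)\in\Delta_1$ and $\dim(\im f)\in\Delta_2$. The following are equivalent:
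\begin{enumerate}
\item[(a)] There is a homomorphism $A\to B$ of type $\Delta$ over $F$ (resp.\ over $\ol F$).
\item[(b)] For each $T\in\Sm_m(U/Z)$ there is a homomorphism $A_T\to B_T$ of type $\Delta$ over $F_T$ (resp.\ over $\ol{F_T}$).
\end{enumerate}
\end{thm}

\begin{proof}
Let $s$ be the generic point of $T$. By Lemma~\ref{spec}(a), a homomorphism has type $\Delta$ if and only if its image under $r_s$ (resp.\ $\ol r_s$) does. This gives (a)$\Rightarrow$(b). For the converse take $T$ from Proposition~\ref{genericT}. Then $\ol r_s$ is bijective, and so is $r_s$ by Lemma~\ref{spec}(b).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Take $Z=\Spec(k)$. Theorem~\ref{thmB} is Proposition~\ref{genericT} together with Lemma~\ref{spec}(b). The fibres of $\BBB$ all have the same dimension, so each property $(P)$ is a fixed condition on the dimensions of the kernel and the image. Hence Theorem~\ref{thmA} is a special case of Theorem~\ref{main}.
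\end{proof}

Recall that $A$ is a {\sl quadratic isogeny twist} of $B$ if it is isogenous to the twist of $B$ by a Galois character with values in $\{\pm1\}$.

\begin{coro}\label{twists}
\begin{enumerate}
\item[(a)] $A$ is non-simple (resp.\ geometrically non-simple) if and only if $A_T$ is so for all $T\in\Sm_m(U/Z)$.
\item[(b)] $A$ is a quadratic isogeny twist of $B$ if and only if $A_T$ is a quadratic isogeny twist of $B_T$ for all $T\in\Sm_m(U/Z)$.
\end{enumerate}
\end{coro}

\begin{proof}
(a) By Poincar\'e reducibility this is Theorem~\ref{main} for $\BBB=\AAA$, $\Delta_1=\{1,\dots,\dim(A)-1\}$ and $\Delta_2=\Nn$.

(b) The twist condition says that there is an isogeny $f$ over the separable closure such that ${}^\sigma f=\pm f$ for every Galois automorphism $\sigma$. The map $\ol r_s$ is equivariant for the subgroup $\Gal(k(s')/k(s))$ of $\Gamma$, so the condition passes to every fibre by Lemma~\ref{spec}(a). At a Hom-generic point this subgroup is $\Gamma$ and $\ol r_s$ is bijective. So the converse follows from Proposition~\ref{genericT}.
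\end{proof}

\end{document}
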